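\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cU{\mathcal U}
\def\cFd{\mathcal F_d}
\def\Cg{\mathbb C\langle g\rangle}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lead}{in}

\begin{document}
\title[Carath\'eodory interpolation on arbitrary domains]{Non-Commutative Carath\'eodory Interpolation on Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A57, 46L52 (Primary). 47A13, 32T05 (Secondary)}
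\keywords{Carath\'eodory-Fej\'er interpolation, free function, semi-invariant subspace, Hankel matrix, Levi problem}

\begin{abstract}
We determine the least norm of a solution of the Carath\'eodory-Fej\'er problem on an arbitrary open non-commutative set containing the origin. No convexity, symmetry, boundedness or defining function is assumed. For finite data we find the optimal size of the nilpotent test matrices: it is a matching number, of order $d^{\lfloor \ell/2\rfloor}$ for scalar data of degree $\ell$ in $d\ge2$ variables. The method also gives a norm-preserving extension theorem and solves a non-commutative Levi problem. These results extend work of Balasubramanian, of Agler and McCarthy, and of Ball, Marx and Vinnikov.
\end{abstract}

\maketitle

\section{Introduction}

The Carath\'eodory-Fej\'er problem (CFP) asks when a polynomial $p$ of degree at most $\ell$ is the beginning of the Taylor series of an analytic function bounded by one on the unit disc $\D$. By Schur's criterion, this happens exactly when $p(J)$ is a contraction, where $J$ is the nilpotent Jordan block of size $\ell+1$. Sarason \cite{S2} brought the problem into operator theory, by means of duality and compression to semi-invariant subspaces.

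In several non-commuting variables, the coefficients are prescribed on an initial segment $\Lambda$ of the free semigroup, and the Jordan block is replaced by the $\Lambda$-nilpotent matrix tuples in the domain. Kalyuzhny\u{\i}-Verbovetzki\u{\i} \cite{KV} solved this problem on the non-commutative polydisc. Balasubramanian \cite{B} solved it for finite $\Lambda$ on every open, bounded, circled matrix convex set containing a neighborhood of $0$: the least norm of an interpolant is the supremum of $\|p(X)\|$ over the $\Lambda$-nilpotent points $X$ of the domain. For nilpotent tests in commuting variables, see \cite{Kn}.

Later work treats domains given by a defining function. Agler and McCarthy \cite{AM} proved a Pick theorem, and a norm-preserving extension theorem for subvarieties, on $G_\delta=\{X:\|\delta(X)\|<1\}$, where $\delta$ is a matrix of polynomials. Ball, Marx and Vinnikov \cite{BMV} did the same on $\D_Q=\{X\in\Xi:\|Q(X)\|<1\}$, where $Q$ is an operator-valued non-commutative function on a similarity invariant set $\Xi$. See \cite{SS} for the case of operator space balls. To our knowledge \cite{BMV} is the most general result available. Combined with the separation theorem of Effros and Winkler \cite{EW} and a Cayley transform, it already allows one to drop circledness from \cite{B}. The proofs in \cite{AM} and \cite{BMV} build the interpolant as a transfer function in $\delta$ or $Q$.

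This article goes beyond these results in three ways.

First, the CFP is solved on \emph{every} open non-commutative set $\cK$ containing $0$. The test points are the nilpotent compressions of points of $\cK$ to semi-invariant subspaces. If $\cK$ contains all such compressions of its points, we call it \emph{hereditary}, and then the criterion of \cite{B} holds unchanged. This is the case for star-shaped free domains with pseudoconvex levels. In general the compressions cannot be omitted.

Second, we find the optimal size of the test matrices. For $q\times q$ coefficients, the argument of \cite{B} uses matrices of size up to $q|\Lambda|$. We show that size $q\nu(\Lambda)$ suffices, where $\nu(\Lambda)$ is a matching number, and that no smaller size does, apart from two trivial choices of $\Lambda$. For the words of length at most $20$ in two letters, $|\Lambda|=2097151$ and $\nu(\Lambda)=3070$.

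Third, we construct defining functions instead of assuming them. The connected hereditary domains turn out to be of the form $\D_Q$. For balanced domains satisfying a uniformity condition, pseudoconvexity of the levels is equivalent to separation by matrix polynomials.

The basic tool is duality in a finite dimensional algebra. Its use in interpolation goes back to \cite{S2}, and related arguments appear in \cite{CLW}, \cite{M} and \cite{RW}. The hull used here is a version, for sets, of the dilation hull of a point in \cite{ABM}.

The plan is the following. Section \ref{sec:sets} introduces hereditary sets and the interpolating class, and states the main results. Section \ref{sec:functionals} represents linear functionals at compressions, and Section \ref{sec:extension} deduces the extension theorem. Section \ref{sec:hankel} computes the generic rank of a Hankel matrix. The main results are proved in Section \ref{sec:cfp}. Section \ref{sec:levi} treats pseudoconvex domains and the Levi problem.

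\section{Hereditary Sets in $\C^d$}\label{sec:sets}

In this section we fix notation, describe the sets and functions under study, and state the two main theorems.

\subsection{Words and non-commutative sets}
Let $M_n(\C^d)$ be the set of $d$-tuples of $n\times n$ matrices, and let $M(\C^d)$ be the union of these sets over $n\ge1$. For $\cK\subset M(\C^d)$, write $\cK(n)=\cK\cap M_n(\C^d)$. We call $\cK$ a \emph{domain} if it is closed under direct sums, each $\cK(n)$ is open, and $0\in\cK(1)$. A domain need not be bounded or connected. It is \emph{balanced} if $z\cK\subset\cK$ whenever $|z|\le1$.

Let $\cFd$ be the free semigroup on $g_1,\dots,g_d$, with unit $\emptyset$, and let $\Cg$ be its algebra. If $\cU$ is a Hilbert space, a polynomial $p=\sum p_ww$ with coefficients in $B(\cU)$ is evaluated by $p(X)=\sum p_w\otimes X^w$. Put $\Alg(X)=\{a(X):a\in\Cg\}$. The nilpotent Jordan block of size $m$ is denoted $J_m$.

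An \emph{initial segment} is a non-empty set $\Lambda\subset\cFd$ such that $uvw\in\Lambda$ implies $v\in\Lambda$. An example is the set $\Lambda(\ell)$ of words of length at most $\ell$. A tuple $X$ is \emph{$\Lambda$-nilpotent} if $X^w=0$ for all $w\notin\Lambda$ and for all sufficiently long $w$. The second condition is automatic when $\Lambda$ is finite. Every formal power series can be evaluated at such a tuple.

For finite $\Lambda$, let $\cA_\Lambda$ be the quotient of $\Cg$ by the span of the words outside $\Lambda$. We identify it with the span of $\Lambda$. Declare $\Lambda$ to be an orthonormal basis, and let $S_\Lambda$ be the tuple of left multiplications by $g_1,\dots,g_d$ on $\cA_\Lambda$. Applying $p(tS_\Lambda)$ to $\emptyset$ shows that, for $t\ne0$,
\begin{equation}\label{eq:faithful}
p(tS_\Lambda)=0\quad\text{if and only if}\quad p_w=0\text{ for all }w\in\Lambda.
\end{equation}

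\subsection{Subquotients}
A tuple $Z$ is a \emph{subquotient} of $X$ if $Z=V^*XV$, where $V$ is an isometry onto $\cN_1\ominus\cN_2$ and $\cN_2\subsetneq\cN_1$ are invariant subspaces for $X$. In that case (see \cite{S1})
\begin{equation}\label{eq:sarason}
p(Z)=(I\otimes V)^*p(X)(I\otimes V)
\end{equation}
for every polynomial $p$.

A set is \emph{hereditary} if it is closed under direct sums and subquotients. In particular, it is closed under unitary equivalence. The \emph{hereditary hull} $\cK^h$ of a set $\cK$ consists of the subquotients of finite direct sums of points of $\cK$. Since a subquotient of a subquotient is a subquotient, $\cK^h$ is the smallest hereditary set containing $\cK$.

\begin{example}
Every matrix convex set is hereditary, because it is closed under all compressions. By \eqref{eq:sarason}, so is every $G_\delta$. Star-shaped pseudoconvex examples are provided by Proposition \ref{prop:pseudo}.
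\end{example}

\subsection{The interpolating class}
Let $\Omega\subset M(\C^d)$ be any set. A \emph{free function} on $\Omega$, with coefficients in $B(\cU)$, assigns to each $X\in\Omega(n)$ an operator $f(X)$ on $\cU\otimes\C^n$, in such a way that $f$ agrees with a polynomial on each finite subset of $\Omega$. Put
\[
\|f\|_\Omega=\sup\{\|f(X)\|:X\in\Omega\},
\]
and let $H^\infty(\Omega,\cU)$ be the space of free functions for which this is finite.

Let $f$ be a free function on a domain $\cK$. Given a word $w$, choose $\ell\ge|w|$ and $t>0$ with $tS_{\Lambda(\ell)}\in\cK$. Let $f_w$ be the coefficient of $w$ in a polynomial that agrees with $f$ at this point. One polynomial agrees with $f$ at any two points, so by \eqref{eq:faithful} the choices do not matter. For the same reason,
\begin{equation}\label{eq:nilp}
f(X)=\sum_w f_w\otimes X^w\qquad\text{for every nilpotent }X\in\cK.
\end{equation}

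The following lemma identifies this class with the usual ones. Its contents are standard (see \cite{KVV}), and we include the short proof.

\begin{lemma}\label{lem:free}
\begin{itemize}
\item[(i)] On a hereditary set, $f$ is a free function if and only if it respects intertwinings, that is, $TX=YT$ implies $(I\otimes T)f(X)=f(Y)(I\otimes T)$.
\item[(ii)] If $\cK$ is a domain and $f\in H^\infty(\cK,\cU)$, then $f$ is holomorphic on each $\cK(n)$. For each $X$ and all small $z$,
\[
f(zX)=\sum_{j=0}^\infty z^j\sum_{|w|=j}f_w\otimes X^w.
\]
\item[(iii)] If $\cK$ is a balanced domain, then $H^\infty(\cK,\cU)$ is the space of formal power series that, summed by degree, converge in norm at each point of $\cK$ to a bounded function.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Polynomials respect intertwinings, hence so do free functions. Conversely, let $X$ have size $n$ and let $W$ be the direct sum of $n$ copies of $X$. Put $e=e_1\oplus\dots\oplus e_n$ and $\cN=\Alg(W)e$. The restriction of $W$ to $\cN$ belongs to the set, so $f(W)=f(X)\oplus\dots\oplus f(X)$ leaves $\cU\otimes\cN$ invariant. This forces $f(X)\in B(\cU)\otimes\Alg(X)$. Apply this to the direct sum of finitely many points.

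(ii) Fix $X\in\cK(n)$. For small $\epsilon>0$, $|z|\le\epsilon$ and $\max_j\|H_j\|\le1$,
\[
f(X+zH)-f(X)=\frac z\epsilon\left[f\begin{pmatrix}X+zH&\epsilon H\\0&X\end{pmatrix}\right]_{12},
\]
because this holds for polynomials. Since $f$ is bounded, it is continuous at every point. Dividing by $z$ and letting $z\to0$ then shows that $f$ is holomorphic.

Write $f(zX)=\sum A_jz^j$ near $0$. If $B\in M_m$ is small and diagonalizable, choose a polynomial agreeing with $f$ at $X\otimes B$ and at $\lambda X$ for each eigenvalue $\lambda$ of $B$. This gives $f(X\otimes B)=\sum A_j\otimes B^j$. By continuity the same holds for all small $B$. Taking $B=tJ_m$ and using \eqref{eq:nilp} identifies $A_j$ for $j<m$.

(iii) For $X\in\cK$, the function $f(zX)$ is holomorphic near $\overline\D$, so its series converges at $z=1$. Conversely, a pointwise limit of polynomials is a free function, since each $B(\cU)\otimes\Alg(X)$ is closed.
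\end{proof}

\subsection{The main results}
For a finite initial segment $\Lambda$, consider the bipartite graph on two copies of $\Lambda$ in which $u$ is joined to $v$ when $uv\in\Lambda$. Let $\nu(\Lambda)$ be its matching number. Thus $\nu(\Lambda)$ is the largest $m$ for which there are distinct words $u_1,\dots,u_m$ and distinct words $v_1,\dots,v_m$ with every $u_iv_i\in\Lambda$. For example,
\[
\nu(\Lambda(\ell))=\sum_{j=0}^{\ell}d^{\min(j,\ell-j)}.
\]
Indeed, pairing words of length $j$ with words of length $\ell-j$ gives a matching of this size. The words $u$ with $|u|\le\lfloor\ell/2\rfloor$ and $v$ with $|v|<\ell-\lfloor\ell/2\rfloor$ form a vertex cover of the same size.

\begin{theorem}\label{thm:main}
Let $\cK$ be a domain and $\Lambda$ an initial segment, finite or infinite. Let $p=\sum_{w\in\Lambda}p_ww$ have coefficients in $B(\cU)$, and put
\[
C=\sup\{\|p(X)\|:X\in\cK^h,\ X\text{ is $\Lambda$-nilpotent}\}.
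\]
\begin{itemize}
\item[(i)] There is an $f\in H^\infty(\cK,\cU)$ with $f_w=p_w$ for all $w\in\Lambda$ if and only if $C<\infty$. In that case the least norm of such an $f$ is attained and equals $C$.
\item[(ii)] If $\Lambda$ is finite and $\dim\cU=q<\infty$, then the supremum may be restricted to tuples of size $q\nu(\Lambda)$.
\end{itemize}
\end{theorem}

The sets in \cite{B} are balanced hereditary domains. For them $\cK^h=\cK$, and by Lemma \ref{lem:free}(iii) part (i) contains the main theorem of \cite{B} and its operator version.

\begin{example}
The hull cannot be omitted. Let $d=1$ and
\[
\cK=\{X:\|X\|<1,\ \|X^*X-XX^*\|<1/4\}.
\]
This is a bounded balanced domain containing all $X$ with $\|X\|<1/2$. Take $\Lambda=\Lambda(1)$ and $p=g_1$. If $X^2=0$, then $\|X^*X-XX^*\|=\|X\|^2$, so the supremum of $\|p(X)\|$ over the $\Lambda$-nilpotent points of $\cK$ is $1/2$. But $\cK(1)=\D$, so every interpolant has norm at least $1$ by the Schwarz lemma.
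\end{example}

The size in Theorem \ref{thm:main}(ii) is optimal.

\begin{theorem}\label{thm:sharp}
Let $\Lambda$ be a finite initial segment. In each of the following cases there is a $p$ with coefficients in $M_q$ such that the supremum of $\|p(X)\|$ over the $\Lambda$-nilpotent $X\in\cK$ of size less than $q\nu(\Lambda)$ is strictly smaller than $C$.
\begin{itemize}
\item[(a)] $q=1$, and $\cK$ is the row ball $\{X:\sum X_jX_j^*\prec I\}$.
\item[(b)] $q$ is arbitrary, $|\Lambda|\ge3$, and $\cK$ is a suitable bounded domain $G_\delta$.
\end{itemize}
\end{theorem}

If $|\Lambda|\le2$, then size $|\Lambda|$ suffices for every $q$. Indeed, a $\Lambda$-nilpotent tuple is then zero or has one non-zero entry, of square zero, and such a matrix is unitarily a direct sum of blocks of size at most two. So the best size valid for all domains is known for every pair $(\Lambda,q)$.

\section{Functionals and Subquotients}\label{sec:functionals}

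In this section it is shown that the distance from a polynomial to an ideal, measured at a point, is detected at a subquotient.

Let $E_{ki}$ be the matrix units of $M_q$. The \emph{Hankel matrix} of a linear functional $\phi$ on $M_q\otimes\Cg$ is
\[
H(\phi)=\big[\phi(E_{ki}\otimes uv)\big]_{(u,k),(v,i)},\qquad u,v\in\cFd,\quad 1\le i,k\le q.
\]
The next lemma is the minimal realization of Sch\"utzenberger and Fliess (see \cite{F}), carried out with orthogonal projections so that norms are controlled.

\begin{lemma}\label{lem:realize}
Let $Y\in M(\C^d)$, and let $\phi\neq0$ be a linear functional on $M_q\otimes\Cg$ with $|\phi(h)|\le\|h(Y)\|$ for all $h$. There are $Z\in\{Y\}^h$, acting on a space $\cM$, and vectors $x=\sum e_i\otimes x_i$ and $y=\sum e_k\otimes y_k$ in $\C^q\otimes\cM$ of norm at most one, such that
\begin{itemize}
\item[(i)] $\phi(h)=\langle h(Z)x,y\rangle$ for all $h$;
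\item[(ii)] the vectors $Z^vx_i$ span $\cM$, and so do the vectors $(Z^u)^*y_k$;
\item[(iii)] $\dim\cM=\rank H(\phi)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Hahn-Banach theorem, $\phi(h)=\tr(h(Y)R)$ for a matrix $R$ of trace norm at most one. Factor $R$ as a product of two matrices of Hilbert-Schmidt norm at most one. This gives
\[
\phi(h)=\langle h(W)x',y'\rangle,
\]
where $W$ is a direct sum of copies of $Y$, and $x'=\sum e_i\otimes x_i'$ and $y'=\sum e_k\otimes y_k'$ have norm at most one. Put
\[
\cN_1=\operatorname{span}\{W^vx_i'\},\qquad
\cN_2=\{\xi\in\cN_1:\langle W^u\xi,y_k'\rangle=0\text{ for all }u,k\}.
\]
Both spaces are invariant for $W$, and they differ because $\phi\ne0$. Let $P$ be the projection onto $\cM=\cN_1\ominus\cN_2$, let $Z$ be the compression of $W$ to $\cM$, and set $x_i=Px_i'$ and $y_k=Py_k'$.

For $\xi\in\cN_1$ we have $Z^uP\xi=PW^u\xi$. Also $W^u\xi-PW^u\xi$ lies in $\cN_2$, which is orthogonal to $y_k'$. Therefore
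\[
\langle Z^uP\xi,y_k\rangle=\langle W^u\xi,y_k'\rangle.
\]
Taking $\xi=x_i'$ gives (i). The vectors $Z^vx_i=PW^vx_i'$ span $\cM$. A vector of $\cM$ orthogonal to every $(Z^u)^*y_k$ lies in $\cN_2$, so it is zero. This proves (ii). Finally, (iii) follows from (ii), since the entries of $H(\phi)$ are $\langle Z^vx_i,(Z^u)^*y_k\rangle$.
\end{proof}

\begin{proposition}\label{prop:distance}
Let $Y\in M(\C^d)$, let $\cI\subset\Cg$ be a two-sided ideal, and let $p\in M_q\otimes\Cg$. Suppose that
\[
c=\min\{\|(p+h)(Y)\|:h\in M_q\otimes\cI\}>0.
\]
Then there is a $Z\in\{Y\}^h$, annihilated by $\cI$, with $\|p(Z)\|\ge c$.
\end{proposition}

\begin{proof}
The minimum exists because the values $h(Y)$ form a finite dimensional space. The Hahn-Banach theorem gives a functional $\phi$ that vanishes on $M_q\otimes\cI$ and satisfies $\phi(p)=c$ and $|\phi(h)|\le\|h(Y)\|$ for all $h$. Take $Z,x,y$ from Lemma \ref{lem:realize}. Then $\|p(Z)\|\ge c$. For $a\in\cI$,
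\[
\langle a(Z)Z^vx_i,(Z^u)^*y_k\rangle=\phi(E_{ki}\otimes uav)=0.
\]
Hence $a(Z)=0$, by part (ii) of the lemma.
\end{proof}

\section{Weak Compactness and the Extension Theorem}\label{sec:extension}

In this section Proposition \ref{prop:distance} is applied to all finite subsets of $\cK$, and the resulting polynomials are assembled by compactness.

\begin{lemma}\label{lem:compact}
Let $\cK\subset M(\C^d)$ and $C<\infty$. Let $(r_\alpha)$ be a net of polynomials with coefficients in $B(\cU)$. Suppose that, for each $X\in\cK$, eventually $\|r_\alpha(X)\|\le C$. Then a subnet converges at every point of $\cK$, in the weak operator topology (WOT), to a free function of norm at most $C$.
\end{lemma}

\begin{proof}
Replace $r_\alpha(X)$ by $0$ whenever its norm exceeds $C$, and apply Tychonoff's theorem. If $Y$ is the direct sum of finitely many points of $\cK$, then $B(\cU)\otimes\Alg(Y)$ is WOT closed. So the limit agrees with a polynomial at those points.
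\end{proof}

For a finite set $F\subset M(\C^d)$, let $\cI(F)\subset\Cg$ be the ideal of polynomials vanishing on $F$. For any set $\Omega$, put
\[
\Var(\Omega)=\{Z\in M(\C^d):\cI(F)\text{ annihilates $Z$ for some finite }F\subset\Omega\}.
\]
A free function $f$ on $\Omega$ extends uniquely to a free function on $\Var(\Omega)$: set $f(Z)=p(Z)$, where $\cI(F)$ annihilates $Z$ and $p=f$ on $F$. This is well defined. Indeed, a polynomial vanishing on $F$ lies in $B(\cU)\otimes\cI(F)$, and two choices of $F$ can be compared through their union.

\begin{theorem}\label{thm:extension}
Let $\Omega\subset\cK\subset M(\C^d)$ be arbitrary non-empty sets, let $f$ be a free function on $\Omega$ with coefficients in $B(\cU)$, and put
\[
C=\sup\{\|f(Z)\|:Z\in\cK^h\cap\Var(\Omega)\}.
\]
Every free function on $\cK$ that extends $f$ has norm at least $C$. If $C<\infty$, there is one of norm exactly $C$.
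\end{theorem}

\begin{proof}
Let $\tilde f$ be an extension and let $Z\in\cK^h\cap\Var(\Omega)$. Choose a finite set $G\subset\cK$ such that $Z\in G^h$ and $\cI(G\cap\Omega)$ annihilates $Z$. Let $r$ be a polynomial equal to $\tilde f$ on $G$. Then $f(Z)=r(Z)$, and \eqref{eq:sarason} gives $\|r(Z)\|\le\|r\|_G\le\|\tilde f\|_\cK$.

Now suppose $C<\infty$. Let $G\subset\cK$ be a finite set meeting $\Omega$, and let $\cE\subset\cU$ be a non-zero finite dimensional subspace. Put $F=G\cap\Omega$. Let $p$ be a polynomial equal to $f$ on $F$, and let $p_\cE$ be obtained by compressing its coefficients to $\cE$.

Let $Y$ be the direct sum of the points of $G$. If $Z\in\{Y\}^h$ is annihilated by $\cI(F)$, then $Z\in\cK^h\cap\Var(\Omega)$, so
\[
\|p_\cE(Z)\|\le\|p(Z)\|=\|f(Z)\|\le C.
\]
By Proposition \ref{prop:distance}, there is a polynomial $r_{G,\cE}$ that equals $p_\cE$ on $F$ and satisfies $\|r_{G,\cE}\|_G\le C$. Regard its coefficients as operators on $\cU$ that vanish on $\cE^\perp$.

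Order the pairs $(G,\cE)$ by inclusion. For $X\in\Omega$, the net $r_{G,\cE}(X)$ converges to $f(X)$ in the WOT. Lemma \ref{lem:compact} now provides the extension.
\end{proof}

Suppose that $\cK$ is hereditary and that $\Omega$ is the common zero set in $\cK$ of a family of free functions. Then $\cK^h\cap\Var(\Omega)=\Omega$. Hence \emph{every bounded free function on a subvariety of a hereditary set extends to the whole set with the same norm}. For $\cK=G_\delta$ this is the extension theorem of \cite{AM}, and for $\cK=\D_Q$ it is due to \cite{BMV}.

\section{The Rank of the Hankel Matrix}\label{sec:hankel}

Throughout this section $\Lambda$ is finite, $\cA=\cA_\Lambda$ and $\nu=\nu(\Lambda)$. A functional on $M_q(\cA)$ is regarded as a functional on $M_q\otimes\Cg$, and the rows and columns of $H(\phi)$ are restricted to words in $\Lambda$, since the others vanish.

Bounding the rank of a Hankel matrix by a matching number is a known idea; see \cite{QCG}. The issue here is that the bound is attained, although the entries of $H(\phi)$ are not independent. A one-variable result of this kind, for block Toeplitz matrices, is in \cite{R}. The lattice argument in the next lemma is borrowed from the theory of non-commutative rank (see \cite{FR}).

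A \emph{cover} is a pair $(\Lambda_1,\Lambda_2)$ of subsets of $\Lambda$ such that $uv\in\Lambda$ implies $u\in\Lambda_1$ or $v\in\Lambda_2$. By K\"onig's theorem, the least value of $|\Lambda_1|+|\Lambda_2|$ is $\nu$.

\begin{lemma}\label{lem:cover}
There is a cover with $|\Lambda_1|+|\Lambda_2|=\nu$ such that $\cI=\operatorname{span}(\Lambda\setminus\Lambda_1)$ is a right ideal and $\cJ=\operatorname{span}(\Lambda\setminus\Lambda_2)$ is a left ideal of $\cA$.
\end{lemma}

\begin{proof}
Call a pair $(\cI,\cJ)$ of subspaces of $\cA$ \emph{null} if $\cI\cJ=0$. Call it \emph{optimal} if it maximizes $\dim\cI+\dim\cJ$ among null pairs. If $(\cI,\cJ)$ and $(\cI',\cJ')$ are optimal, then
\[
(\cI+\cI',\cJ\cap\cJ')\quad\text{and}\quad(\cI\cap\cI',\cJ+\cJ')
\]
are null and have the same total dimension as the original two pairs. So both are optimal. Hence there is an optimal pair $(\cI,\cJ)$ in which $\cI$ contains the first member of every optimal pair. By optimality, $\cJ=\{b:\cI b=0\}$.

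If $c\in\cA$ is invertible, then $(\cI c,c^{-1}\cJ)$ is optimal. Thus $\cI c=\cI$ and $c^{-1}\cJ=\cJ$. The invertible elements span $\cA$, so $\cI$ is a right ideal and $\cJ$ is a left ideal.

Order the words by length and then lexicographically. Let $\lead(\cI)$ be the span of the leading words of the non-zero elements of $\cI$. It has the same dimension as $\cI$. Suppose $u$ and $v$ are the leading words of $a\in\cI$ and $b\in\cJ$. If $uv\in\Lambda$, then $uv$ has a non-zero coefficient in $ab=0$, which is impossible. So $(\lead(\cI),\lead(\cJ))$ is null, hence optimal. It follows that $\lead(\cI)=\cI$ and then that $\lead(\cJ)=\cJ$.

Thus $\cI$ and $\cJ$ are spanned by words. The null pairs spanned by words correspond exactly to the complements of covers, so the cover obtained has the least possible size.
\end{proof}

\begin{proposition}\label{prop:rank}
Every functional $\phi$ on $M_q(\cA)$ satisfies $\rank H(\phi)\le q\nu$. Equality holds for a dense set of functionals.
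\end{proposition}

\begin{proof}
Take the cover of Lemma \ref{lem:cover}. The non-zero entries of $H(\phi)$ lie in $q|\Lambda_1|$ rows and $q|\Lambda_2|$ columns, which gives the inequality. Since minors are polynomials in $\phi$, it remains to find one functional for which equality holds. As $H(\tr\otimes\phi)$ is the direct sum of $q$ copies of $H(\phi)$, we may assume $q=1$. The values $\phi(w)$, $w\in\Lambda$, are then independent variables.

Each edge of a maximum matching contains exactly one vertex of the cover. So the matching pairs $\Lambda_1$ with a subset of $\Lambda\setminus\Lambda_2$, and $\Lambda_2$ with a subset of $\Lambda\setminus\Lambda_1$.

Because $\cI$ is a right ideal, $\Lambda_1$ contains the prefixes of its words. Let $L$ be the set of words in $\Lambda_1$ that are not proper prefixes of words in $\Lambda_1$. A word has at most one prefix in $L$. Hence each variable occurs at most once in the submatrix of $H(\phi)$ with rows $L$ and columns $\Lambda\setminus\Lambda_2$. The matching then shows that this submatrix has independent rows for generic $\phi$.

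Fix such a $\phi$ and put
\[
\mathcal R=\{a\in\cA:\phi(ab)=0\text{ for all }b\in\cJ\}.
\]
Then $\mathcal R$ contains $\cI$, and it is a right ideal because $\cJ$ is a left ideal. Suppose $\mathcal R\ne\cI$. Multiply an element of $\mathcal R\setminus\cI$ on the right by a longest word that keeps it outside $\cI$, and subtract the component of the product in $\cI$. This gives a non-zero $a\in\mathcal R\cap\operatorname{span}\Lambda_1$ with $ag_j\in\cI$ for every $j$. Each word $u$ occurring in $a$ then has $ug_j\notin\Lambda_1$ for every $j$, so $u\in L$. This contradicts the independence of the rows indexed by $L$.

Thus $\mathcal R=\cI$. In other words, the block of $H(\phi)$ indexed by $\Lambda_1\times(\Lambda\setminus\Lambda_2)$ has rank $|\Lambda_1|$. By the symmetric argument with suffixes, the block indexed by $(\Lambda\setminus\Lambda_1)\times\Lambda_2$ has rank $|\Lambda_2|$ for generic $\phi$. The block indexed by $(\Lambda\setminus\Lambda_1)\times(\Lambda\setminus\Lambda_2)$ is zero. Hence $\rank H(\phi)=\nu$ for generic $\phi$.
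\end{proof}

\section{The Carath\'eodory-Fej\'er Interpolation Problem}\label{sec:cfp}

The two main theorems are proved in this section. The first follows quickly from Sections \ref{sec:extension} and \ref{sec:hankel}. For the second, a curvature argument produces data whose only norming functional has a Hankel matrix of maximal rank.

\subsection{The least norm of an interpolant}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega$ be the set of $\Lambda$-nilpotent points of $\cK$. For each $\ell$, it contains $tS_{\Lambda\cap\Lambda(\ell)}$ for all small $t$. By \eqref{eq:faithful}, $\Var(\Omega)$ is therefore the set of all $\Lambda$-nilpotent tuples. The series $p$ defines a free function on this set. By \eqref{eq:faithful} and \eqref{eq:nilp}, a free function $f$ on $\cK$ agrees with $p$ on $\Omega$ if and only if $f_w=p_w$ for all $w\in\Lambda$. So (i) follows from Theorem \ref{thm:extension}.

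For (ii), let $X\in\cK^h$ be $\Lambda$-nilpotent with $p(X)\ne0$. Choose unit vectors $\xi,\eta$ such that $\phi(h)=\langle h(X)\xi,\eta\rangle$ satisfies $\phi(p)=\|p(X)\|$. Lemma \ref{lem:realize} gives a $Z\in\{X\}^h\subset\cK^h$ of size $\rank H(\phi)$ with $\|p(Z)\|\ge\|p(X)\|$. The tuple $Z$ is $\Lambda$-nilpotent, and its size is at most $q\nu(\Lambda)$ by Proposition \ref{prop:rank}. Adding a zero direct summand makes the size exactly $q\nu(\Lambda)$.
\end{proof}

\subsection{Optimality of the size}
Again let $\Lambda$ be finite, $\cA=\cA_\Lambda$ and $\nu=\nu(\Lambda)$.

\begin{lemma}\label{lem:curvature}
Let $Z$ be $\Lambda$-nilpotent and let $p_0\in M_q(\cA)$. Suppose that the largest eigenvalue of $p_0(Z)^*p_0(Z)$ is simple, with unit eigenvector $x_0$, and that $h(Z)x_0\ne0$ for every non-zero $h\in M_q(\cA)$. Then there are a non-zero $p\in M_q(\cA)$ and a $\theta>0$ with the following property. If $X$ is $\Lambda$-nilpotent, has size less than $q\nu$, and satisfies
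\begin{equation}\label{eq:dominated}
\|h(X)\|\le(1+\theta)\|h(Z)\|\quad\text{for all }h\in M_q(\cA),
\end{equation}
then $\|p(X)\|\le(1-\theta)\|p(Z)\|$.
\end{lemma}

\begin{proof}
The function $N(h)=\|h(Z)\|^2$ is the square of a norm on $M_q(\cA)$. It is real analytic near $p_0$, because the eigenvalue is simple. For real $t$,
\[
N(p_0+th)\ge\|p_0(Z)x_0+th(Z)x_0\|^2,
\]
with equality at $t=0$. So the second derivative of $N$ at $p_0$ in the direction $h\neq0$ is at least $2\|h(Z)x_0\|^2>0$. By the inverse function theorem, $p\mapsto dN_p$ maps a neighborhood of $p_0$ onto an open set of real linear functionals. By Proposition \ref{prop:rank}, there is a $p\neq0$ in this neighborhood with $dN_p=\re\phi$, where $\phi$ is complex linear and $\rank H(\phi)=q\nu$.

Suppose that no $\theta$ works for this $p$. Then for each $m$ there are a $\Lambda$-nilpotent $X_m$ of size less than $q\nu$ and unit vectors $\xi_m,\eta_m$ such that $\psi_m(h)=\langle h(X_m)\xi_m,\eta_m\rangle$ satisfies
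\[
|\psi_m(h)|\le(1+\tfrac1m)\|h(Z)\|\ \text{ for all }h,\qquad\psi_m(p)\ge(1-\tfrac1m)\|p(Z)\|.
\]
The rank of $H(\psi_m)$ is at most the size of $X_m$. So a limit point $\psi$ of this sequence satisfies $\rank H(\psi)<q\nu$, as well as $|\psi(h)|\le\|h(Z)\|$ and $\psi(p)=\|p(Z)\|$.

The function $N-(\re\psi)^2$ is non-negative and vanishes at $p$, so its derivative vanishes there. This gives $\phi=2\|p(Z)\|\psi$, which contradicts the two statements about ranks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Take $Z=S_\Lambda$ and $p_0=\sum_{w\in\Lambda}w$. The matrix $p_0(Z)^*p_0(Z)$ has non-negative entries, and its row and column indexed by $\emptyset$ are strictly positive. By the Perron-Frobenius theorem, its largest eigenvalue is simple and has an eigenvector $x_0$ with positive entries. As an element of $\cA$, $x_0$ has a non-zero constant term, so it is invertible. Hence $h(Z)x_0=hx_0\ne0$ for $h\neq0$. Let $p$ and $\theta$ be given by Lemma \ref{lem:curvature}.

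Since $rZ\in\cK$ for $0<r<1$, we have $C\ge\|p(Z)\|$. It remains to check \eqref{eq:dominated} for $\Lambda$-nilpotent $X\in\cK$. We use Popescu's Poisson kernel \cite{P}. Put $\Delta=(I-\sum X_jX_j^*)^{1/2}$ and
\[
V\xi=\sum_{w\in\Lambda}w\otimes\Delta(X^w)^*\xi.
\]
The sum $\sum_wX^w\Delta^2(X^w)^*$ telescopes to $I$, so $V$ is an isometry. Also $VX_j^*=(Z_j^*\otimes I)V$. Thus $h(X)=V^*(h(Z)\otimes I)V$, and $\|h(X)\|\le\|h(Z)\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $J=J_q$ and $T=I+J\otimes J$, acting on $\C^q\otimes\C^q$. The subspaces $\operatorname{span}\{e_i\otimes e_j:i-j=c\}$ reduce $T$, and on them $T$ acts as $I+J_{q-|c|}$. The matrix $(I+J_q)^*(I+J_q)$ is non-negative and irreducible, and for $k<q$ the matrix $(I+J_k)^*(I+J_k)$ is a proper principal submatrix of it. By the Perron-Frobenius theorem, the largest eigenvalue of $T^*T$ is simple, with an eigenvector $\sum c_ie_i\otimes e_i$ in which every $c_i>0$. Viewed as a $q\times q$ matrix, this vector is invertible. Fix $s>0$ so small that
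\[
B=T^*T+s(I+J^*J\otimes I)
\]
also has a simple largest eigenvalue with an invertible eigenvector.

Choose distinct non-empty words $w_1,w_2\in\Lambda$ and put $p_0=Iw_1+Jw_2$. For $\epsilon>0$, give $\cA\otimes\C^q$ the Hilbert space norm
\[
\Big\|\sum_ww\otimes\xi_w\Big\|^2=\epsilon^2\|\xi_\emptyset\|^2+\|\xi_{w_1}+J\xi_{w_2}\|^2+s\sum_{w\ne\emptyset}\|\xi_w\|^2.
\]
Let $Z$ be the tuple of left multiplications by $g_1,\dots,g_d$ on this space.

Split $\C^q\otimes\cA\otimes\C^q$ into the component of $\emptyset$ and its orthogonal complement. On the complement, neither the norm nor the action of $p_0(Z)$ depends on $\epsilon$. If $\zeta\in\C^q\otimes\C^q$ is placed in the component of $\emptyset$, it has norm $\epsilon\|\zeta\|$, while its image under $p_0(Z)$ has squared norm $\langle B\zeta,\zeta\rangle$. Thus, in suitable orthonormal bases,
\[
\epsilon^2p_0(Z)^*p_0(Z)\longrightarrow B\oplus0\qquad(\epsilon\to0).
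\]
Fix $\epsilon$ small. Then the largest eigenvalue of $p_0(Z)^*p_0(Z)$ is simple, and its eigenvector $x_0$, viewed as an element of $M_q(\cA)$, has an invertible constant term. So $x_0$ is invertible, and $h(Z)x_0=hx_0\ne0$ for $h\ne0$. Let $p$ and $\theta$ be given by Lemma \ref{lem:curvature}.

Choose $h_1,\dots,h_m$ in the unit sphere of the norm $\|h(Z)\|$ on $M_q(\cA)$, so that their convex hull contains the ball of radius $(1+\theta)^{-1/2}$. With $R>\max_j\|Z_j\|$, put
\[
\cK=\{X:\|h_i(X)\|<(1+\theta)^{1/2}\text{ for all }i,\ \|X_j\|<R\text{ for all }j\}.
\]
This is a bounded set of the form $G_\delta$. It contains $Z$, and hence also $0$, which is a subquotient of $Z$. Thus $\cK$ is a domain and $C\ge\|p(Z)\|$. Every $\Lambda$-nilpotent $X\in\cK$ satisfies \eqref{eq:dominated}, and the conclusion follows.
\end{proof}

\section{Pseudoconvex Domains and the Levi Problem}\label{sec:levi}

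In this section hereditary domains are compared with pseudoconvex domains and with domains that have a defining function. We use two classical facts \cite{H}. An open set in $\C^N$ is pseudoconvex exactly when minus the logarithm of the distance to its complement is plurisubharmonic on it. The interior of an intersection of pseudoconvex open sets is pseudoconvex.

\subsection{Star-shaped pseudoconvex domains}
A \emph{free domain} is a domain that is closed under unitary equivalence and under passing to direct summands.

\begin{proposition}\label{prop:pseudo}
Let $\cK$ be a free domain with $t\cK\subset\cK$ for $0\le t\le1$. If every $\cK(n)$ is pseudoconvex, then $\cK$ is hereditary. Thus Theorem \ref{thm:main} holds with $\cK$ in place of $\cK^h$.
\end{proposition}

\begin{proof}
Let $X=\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)\in\cK(n)$, and consider the discs
\[
\gamma_t(z)=t\begin{pmatrix}A&zB\\0&D\end{pmatrix},\qquad|z|\le1,\quad0\le t\le1.
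\]
For $|z|=1$, the tuple $\gamma_t(z)$ is unitarily equivalent to $tX$. So the boundaries of the discs form a compact subset of $\cK(n)$, at some distance $\rho>0$ from the complement. By the maximum principle, each of these discs that lies in $\cK(n)$ stays at distance at least $\rho$ from the complement.

The set of $t$ with $\gamma_t(\overline\D)\subset\cK(n)$ is therefore closed as well as open, and it contains $0$. Hence $\gamma_1(0)=A\oplus D\in\cK$, and so $A,D\in\cK$. Applying this twice gives every subquotient.
\end{proof}

\subsection{Separation by bounded functions}
Let $\cK$ be hereditary, and let $\widetilde\cK$ be the set of tuples similar to points of $\cK$. It is hereditary, and it is contained in $\Var(\cK)$, so free functions on $\cK$ extend to it. For $Y\in\widetilde\cK(n)$ and $P\succ0$, put $Y_P=P^{1/2}YP^{-1/2}$, and define
\[
\cC_Y=\{P\succ0:Y_P\in\cK\}.
\]

Suppose $TY=ZT$ with $Z\in\cK$ and $T$ injective. By the polar decomposition, $Y_{T^*T}$ is unitarily equivalent to the restriction of $Z$ to the range of $T$. So $T^*T\in\cC_Y$, and in particular $\cC_Y$ is non-empty. Applying this to a column with entries $T$ and $P^{1/2}$, where $T$ need no longer be injective, gives
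\begin{equation}\label{eq:cone}
TY=ZT,\quad Z\in\cK,\quad P\in\cC_Y\quad\Longrightarrow\quad T^*T+P\in\cC_Y.
\end{equation}
It follows that $\cC_Y$ is a convex cone, and that $T^*T\in\overline{\cC_Y}$ for every such $T$. A similar perturbation of inner products is used in \cite{AM}.

\begin{proposition}\label{prop:separate}
Let $\cK$ be hereditary and let $Y\in\widetilde\cK(n)$. If $\|f(Y)\|\le\|f\|_\cK$ for all $f\in H^\infty(\cK,\C^n)$, then $I\in\overline{\cC_Y}$. In particular, $Y\in\overline{\cK(n)}$.
\end{proposition}

\begin{proof}
Suppose $I\notin\overline{\cC_Y}$. Then there is a Hermitian matrix $R$ with $\tr R<0$ and $\tr(RP)\ge0$ for all $P\in\overline{\cC_Y}$. Choose $c>0$ with $R+cI\succ0$, and put
\[
\xi_i=(R+cI)^{1/2}e_i,\qquad\xi=\sum e_i\otimes\xi_i,\qquad\eta=\sqrt c\sum e_i\otimes e_i.
\]
Then $\|(I\otimes T)\xi\|^2-\|(I\otimes T)\eta\|^2=\tr(RT^*T)$ for every $T$. Hence $\|\eta\|>\|\xi\|$, whereas
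\begin{equation}\label{eq:xieta}
\|(I\otimes T)\eta\|\le\|(I\otimes T)\xi\|\quad\text{whenever }TY=ZT\text{ and }Z\in\cK.
\end{equation}
The $\xi_i$ form a basis of $\C^n$, so there is a constant $p\in M_n$ with $(p\otimes I)\xi=\eta$. Let
\[
\mathcal L=\{h\in M_n\otimes\Cg:h(Y)\xi=0\}.
\]

Fix $W\in\cK$ and put $\mu=\min\{\|(p+h)(W)\|:h\in\mathcal L\}$. We claim that $\mu\le1$. If $\mu>0$, choose a functional $\phi$ that vanishes on $\mathcal L$ and satisfies $\phi(p)=\mu$ and $|\phi(h)|\le\|h(W)\|$. Take $Z\in\cK$ and $x,y$ from Lemma \ref{lem:realize}.

If $a_i\in\Cg$ and $\sum a_i(Y)\xi_i=0$, then $\sum_iE_{ki}\otimes ua_i\in\mathcal L$ for all $k$ and $u$. So $\sum a_i(Z)x_i$ is orthogonal to every $(Z^u)^*y_k$, and is therefore zero. Consequently the formula
\[
T\sum a_i(Y)\xi_i=\sum a_i(Z)x_i
\]
defines a linear map with $TY=ZT$ and $(I\otimes T)\xi=x$. By \eqref{eq:xieta},
\[
\mu=\langle(p\otimes I)x,y\rangle=\langle(I\otimes T)\eta,y\rangle\le\|(I\otimes T)\xi\|=\|x\|\le1.
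\]
This proves the claim.

Taking direct sums, we obtain for each finite $G\subset\cK$ a polynomial $r_G$ with $r_G(Y)\xi=\eta$ and $\|r_G\|_G\le1$. By Lemma \ref{lem:compact}, a subnet converges on $\cK$, and hence on $\widetilde\cK$, to a free function $f$ with $\|f\|_\cK\le1$. Since $f(Y)\xi=\eta$, we have $\|f(Y)\|>1$, contrary to the hypothesis.
\end{proof}

\subsection{Defining functions}
The next theorem describes domains of the type used in \cite{BMV} without reference to any function. It shows, after the fact, that the realization theory of \cite{BMV} is available on every connected hereditary domain.

\begin{theorem}\label{thm:DQ}
Let $\cK$ be a domain with every $\cK(n)$ connected. Then $\cK$ is hereditary if and only if
\[
\cK=\{X\in\Xi:\|Q(X)\|<1\}
\]
for some similarity invariant hereditary set $\Xi$ and some operator-valued free function $Q$ on $\Xi$.
\end{theorem}

\begin{proof}
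Such a set is hereditary by \eqref{eq:sarason}. Conversely, let $\cK$ be hereditary and put $\Xi=\widetilde\cK$. Let $Q$ be the direct sum of all matrix-valued free functions $f$ with $\|f\|_\cK\le1$ and $f_\emptyset=0$. Then $Q$ is a free function on $\Xi$. On the connected set $\cK(n)$, the function $\|Q\|$ is plurisubharmonic, is at most one, and vanishes at $0$. By the maximum principle, $\|Q\|<1$ on $\cK$.

Let $Y\in\Xi(n)$ satisfy $\|Q(Y)\|<1$. We claim that $Y$ satisfies the hypothesis of Proposition \ref{prop:separate}. Otherwise, after scaling, there is an $f$ with $\|f\|_\cK<1<\|f(Y)\|$. Put $a=f_\emptyset$ and
\[
D=(I-a^*f)^{-1}(I-a^*a)^{1/2},\qquad\tilde f=(I-aa^*)^{-1/2}(f-a)D.
\]
The inverse exists on $\cK$, hence on $\Xi$. It is a free function, since a finite dimensional unital matrix algebra contains the inverses of its invertible elements. We have $\tilde f_\emptyset=0$ and
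\[
I-\tilde f^*\tilde f=D^*(I-f^*f)D.
\]
So $\tilde f$ is a summand of $Q$ and $\|\tilde f(Y)\|>1$, a contradiction. This proves the claim.

For all $P$ near $I$ we still have $\|Q(Y_P)\|<1$, so $I\in\overline{\cC_{Y_P}}$ by the claim and Proposition \ref{prop:separate}. Since $\cC_Y=P^{1/2}\cC_{Y_P}P^{1/2}$, this says that $P\in\overline{\cC_Y}$. Thus $I$ is interior to the closure of $\cC_Y$. As $\cC_Y$ is open and convex, $I\in\cC_Y$; that is, $Y\in\cK$.
\end{proof}

For balanced domains the defining functions can be taken to be polynomials. The result is a counterpart, for pseudoconvex sets, of the separation theorem of \cite{EW}. It requires the following uniformity condition, which every open matrix convex set containing a non-commutative neighborhood of $0$ satisfies.
\begin{itemize}
\item[(U)] For each $0<r<1$ there is an $\epsilon>0$ such that $rX+E\in\cK(n)$ whenever $n\ge1$, $X\in\cK(n)$ and $\max_j\|E_j\|<\epsilon$.
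\end{itemize}

\begin{theorem}\label{thm:levi}
For a balanced free domain $\cK$ satisfying {\rm(U)}, the following are equivalent.
\begin{itemize}
\item[(a)] Every $\cK(n)$ is pseudoconvex.
\item[(b)] $\cK$ is hereditary.
\item[(c)] For each $n$ and each $Y\in M_n(\C^d)\setminus\overline{\cK(n)}$, there is a matrix polynomial $p$ with $\|p(Y)\|>\|p\|_\cK$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{prop:pseudo} shows that (a) implies (b).

Assume (b), and suppose $\|p(Y)\|\le\|p\|_\cK$ for every matrix polynomial $p$. Put $W=Y\otimes J_m$. By von Neumann's inequality and the circular symmetry of $\cK$,
\[
\|p(W)\|\le\max_{|z|=1}\|p(zY)\|\le\|p\|_\cK.
\]
The tuple $W$ is similar to $tW$ for every $t>0$, so $W\in\widetilde\cK$. Let $f$ be a bounded matrix-valued free function on $\cK$. By Lemma \ref{lem:free} and the positivity of the Fej\'er kernel, the Ces\`aro means of its homogeneous expansion are polynomials of norm at most $\|f\|_\cK$. They converge to $f$ at the nilpotent point $W$. Thus $\|f(W)\|\le\|f\|_\cK$, and $W\in\overline{\cK(nm)}$ by Proposition \ref{prop:separate}.

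The unit vector $e=m^{-1/2}(1,\dots,1)$ satisfies
\[
\|J_me-e\|=\|J_m^*e-e\|=m^{-1/2}.
\]
So, with respect to $\C e\oplus e^\perp$, the matrix $J_m$ is within $2m^{-1/2}$ of a matrix $1\oplus J'$. Given $0<r<1$, condition (U) now shows that $rY\oplus r(Y\otimes J')\in\cK$ for large $m$. Hence $rY\in\cK$, and $Y\in\overline{\cK(n)}$. This proves (c).

Assume (c). Then $\overline{\cK(n)}$ is the intersection of the pseudoconvex open sets $\{X:\|p(X)\|<\|p\|_\cK+\epsilon\}$, over all matrix polynomials $p$ and all $\epsilon>0$. If $Y$ is interior to $\overline{\cK(n)}$, then $Y/r\in\overline{\cK(n)}$ for some $r<1$, and (U) gives $Y\in\cK(n)$. So $\cK(n)$ is the interior of this intersection, and (a) follows.
\end{proof}

\begin{example}
Condition (U) cannot be omitted. Let $d=1$, and let $\cK$ consist of the strict contractions of spectral radius less than $1/2$. This is a balanced hereditary domain. It contains $rJ_m$ for all $0<r<1$ and all $m$, so $\|p\|_\cK\ge\sup_{z\in\D}\|p(z)\|$ for every matrix polynomial $p$. Hence the point $3/4$ cannot be separated from $\cK$.
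\end{example}

Two questions are left open, neither of which affects Theorem \ref{thm:main}. We do not know whether, for $q>1$, the domain in Theorem \ref{thm:sharp}(b) can always be chosen matrix convex. Nor do we know whether connectedness of the levels can replace star-shapedness in Proposition \ref{prop:pseudo}.

\end{document}
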